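\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Two emitters in a Kerr-like wave guide beyond adiabatic elimination:
Bound-state threshold, perfect Rabi oscillations, and trapping in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two excited two-level emitters coupled to a cavity array with an attractive Kerr-like non-linearity, keeping the complete two-excitation Hilbert space.
Under an explicit condition on the coupling, which the parameters of earlier simulations satisfy, we prove that the initial state overlaps either one or two bound states below the band of bound photon pairs.
The second state exists exactly when the detuning is below a strictly positive threshold, which we bound in closed form for every emitter separation.
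For arbitrary coupling strength, we prove that distant dressed emitters can be tuned to undergo asymptotically perfect Rabi oscillations.
Inside the band and at weak coupling, the decay is exponential uniformly in time.
The rate is obtained in closed form and vanishes exactly at a discrete set of detunings, so that two point-like emitters support bound states in the photon-pair continuum.
Last, we determine the largest Rabi contrast available at weak coupling. It is of order one only if the separation grows at least logarithmically with the inverse coupling.
\end{abstract}
\maketitle

\section{Introduction}

An emitter whose frequency lies outside a photonic band cannot radiate a single photon.
If the photons interact, two such emitters can still radiate jointly into a bound photon pair, or doublon.
Wang, Jaako, Kirton, and Rabl introduced this process for a cavity array with on-site interaction $U$ and hopping $J$, and computed its rate in the Markov approximation~\cite{WJKR}.
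Talukdar and Blume examined the same model near the bottom of the doublon band~\cite{TB1,TB2}.
Depending on the detuning $\delta$ and the emitter separation $x$, their simulations show exponential decay, fractional populations, or nearly undamped Rabi oscillations.
They traced the oscillations to a photonic polaron that hybridizes with the doubly excited emitters.

These analyses drop the two-photon scattering states, and their analytical parts eliminate the one-photon states adiabatically.
Related effective models have been applied to structured non-linear wave guides~\cite{WLLMN}.
Bound states in the doublon continuum have been found for giant atoms~\cite{RKC} and for four atoms~\cite{Zhang}, and a four-emitter dark state appears already in the master equation of Ref.~\cite{WJKR}.
Multi-photon impurity bound states in interacting wave guides are studied in Ref.~\cite{MLR}.
Exact two-excitation solutions are available when the bath is linear~\cite{LS,LY}.
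For the non-linear bath, we know of no proof that the three regimes exist, and of no formula for the boundary between fractional populations and persistent oscillations.

This paper treats the untruncated Hamiltonian, with emitter-photon coupling $g$, and proves four results.
(i) Under an explicit condition on $g$, and for all $x$, there are exactly two relevant bound states below the band if $\delta<\delta_c$ and exactly one otherwise. The threshold $\delta_c$ is strictly positive, even for $x=0$, and obeys closed-form bounds (Theorem~\ref{th1}). The condition covers the parameters $U/J=-1$ and $g/J=1/50$ of Refs.~\cite{TB1,TB2}.
(ii) Rabi oscillations are not restricted to weak coupling. For every $g\neq0$ and $U<0$, they become perfect as $x\to\infty$ at a suitable detuning (Theorem~\ref{th2}).
(iii) There is a fourth regime. At certain detunings inside the band, two point-like emitters form an exact bound state in the continuum. For $|U|\ge4J$ and small $g$, we find $\lfloor x/2\rfloor$ such detunings, with $x$ counted in lattice sites. Elsewhere the decay is exponential, with a closed-form rate (Theorem~\ref{th3}).
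(iv) At fixed $x$, the Rabi contrast is $O(g^2)$, however the detuning is tuned near the band edge. It recovers, according to an explicit scaling function, when $x$ is about $\ln(J/|g|)$ doublon sizes (Theorem~\ref{th4}).

The general tools are standard. They are the Schur-complement treatment of embedded and threshold eigenvalues~\cite{JN,DJN}, the isolation of a rank-one singularity at a one-dimensional band edge~\cite{Simon}, the Perron--Frobenius theorem~\cite{RS}, and geometric localization~\cite{CFKS}.
Section~\ref{sec2} sets up the model and eliminates the photons exactly.
Sections~\ref{sec3} and \ref{sec4} treat the stationary states and the dynamics, and Sec.~\ref{sec5} concludes.
Appendix~\ref{appA} evaluates lattice sums, and Appendix~\ref{appB} contains the localization estimates.

\section{System Hamiltonian and theoretical techniques}
\label{sec2}

\subsection{System Hamiltonian}

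We set $\hbar$, $J$, and the lattice spacing to one, count energies from the cavity frequency, and write $U=-u<0$. On the infinite lattice,
\begin{equation}
\hat H=\epsilon\sum_{j=1,2}\hat\sigma_j^+\hat\sigma_j^-
-\sum_n\left(\hat a_n^\dagger\hat a_{n+1}+\text{h.c.}\right)
-\frac u2\sum_n\hat a_n^\dagger\hat a_n^\dagger\hat a_n\hat a_n
+g\sum_{j=1,2}\left(\hat a_{n_j}\hat\sigma_j^++\text{h.c.}\right),
\label{H}
\end{equation}
with $n_1=0$, $n_2=x\ge0$, and $g\ne0$.
The case $U>0$ follows from $\hat a_n\to(-1)^n\hat a_n$ and $\hat H\to-\hat H$.
The initial state is $|ee\rangle=|e,e,\text{vac}\rangle$. Its survival amplitude and population are
\begin{equation}
c_{ee}(t)=\langle ee|e^{-i\hat Ht}|ee\rangle=\int e^{-iEt}\,d\mu(E),\qquad P_{ee}(t)=|c_{ee}(t)|^2,
\end{equation}
where $\mu$ is the spectral measure of $|ee\rangle$.

The reflection $n\to x-n$, combined with the exchange of the emitters, commutes with $\hat H$ and leaves $|ee\rangle$ invariant.
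We therefore work in the even two-excitation sector throughout.
The sign of $g$ can be changed by a phase convention.
For $g<0$, all off-diagonal elements of $\hat H$ in the symmetrized occupation basis are non-positive, and they connect all basis states.
By the Perron--Frobenius theorem, a ground state, if it exists, is then non-degenerate and has strictly positive components.

\subsection{Mode structure of the bath}

A single photon is governed by $(h\varphi)(r)=-\varphi(r+1)-\varphi(r-1)$, whose spectrum is $[-2,2]$.
The two-photon Hamiltonian $H_2$ has scattering states with energies in $[-4,4]$. It also has one doublon for each wave number $K\in(-\pi,\pi]$~\cite{VP,WJKR}, with energy and relative wave function
\begin{equation}
E_K=-\sqrt{u^2+16\cos^2(K/2)},\qquad
\phi_K(r)=\sqrt{\tanh\alpha_K}\,e^{-\alpha_K|r|},\qquad
\sinh\alpha_K=\frac{u}{4\cos(K/2)}.
\end{equation}
We abbreviate
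\begin{equation}
\alpha=\alpha_{K=0},\quad s=\sinh\alpha=\frac u4,\quad C=\cosh\alpha,\quad
E_b=-4C,\quad \nu=\frac1{2C},\quad \delta=2\epsilon-E_b .
\end{equation}
Thus $E_b$ is the bottom of the doublon band, $E_K=E_b+\nu K^2+O(K^4)$, and $\delta$ is the detuning of Ref.~\cite{TB1}.
We also need
\begin{equation}
w_K(r)=e^{iKr/2}\phi_K(r)=\sqrt{\frac{u}{-E_K}}\left[\frac{2\,(1+e^{iK\,\text{sign}(r)})}{u-E_K}\right]^{|r|},\qquad w=w_0 .
\end{equation}
For real $K$, the bracket has modulus at most $e^{-\alpha}$.
Hence $w_K$ is a bounded, $2\pi$-periodic, analytic function with values in $\ell^2(\mathbb Z)$ on a strip $|\text{Im}\,K|\le\sigma_0$.

\subsection{Exact elimination of the photons}

An even state consists of an amplitude $y$ on $|ee\rangle$, a one-photon part
$2^{-1/2}\sum_r\varphi(r)(\hat a_r^\dagger|e,g,\text{vac}\rangle+\hat a_{x-r}^\dagger|g,e,\text{vac}\rangle)$, and a two-photon part.
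Let $e_x$ be the unit vector at site $x$, and let $T$ as a superscript denote the transpose. Then
\begin{equation}
\hat H=\begin{pmatrix}2\epsilon&\sqrt2\,g\,e_x^T&0\\ \sqrt2\,g\,e_x&h+\epsilon&gB^T\\0&gB&H_2\end{pmatrix},\qquad
B\varphi=\frac1{\sqrt2}\sum_r\varphi(r)\left(\hat a_0^\dagger\hat a_r^\dagger+\hat a_x^\dagger\hat a_{x-r}^\dagger\right)|\text{vac}\rangle ,
\end{equation}
with $\|B\|\le2$.
Applying $B^T$ to the doublon $e^{iK(n+m-x)/2}\phi_K(n-m)$ gives the vector
\begin{equation}
b_K=e^{-iKx/2}w_K+e^{iKx/2}w_{-K},\qquad b_K(r)=2\cos[K(r-x)/2]\,\phi_K(r).
\end{equation}
It is real for real $K$, it is even in $K$, and $b_0=2w$. Two Schur complements yield
\begin{align}
\int\frac{d\mu(E)}{z-E}&=\frac1{D(z)},\qquad D(z)=z-2\epsilon+2g^2\,e_x^T\left[h+\epsilon-z-g^2T(z)\right]^{-1}e_x,\label{D}\\
T(z)&=B^T(H_2-z)^{-1}B=\int_{-\pi}^{\pi}\frac{dK}{2\pi}\,\frac{b_Kb_K^T}{E_K-z}+T_s(z).\label{T}
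\end{align}
The term $T_s$ contains the scattering states. It is analytic off $[-4,4]$, non-negative for $z<-4$, and bounded in norm by $4/\text{dist}(z,[-4,4])$.

\begin{lemma}\label{l1}
Let $\tau=(2C+1)/s^2$, and let $\varphi\perp w$ be real. For $E<E_b$ and every $x$,
\begin{equation}
0\le\varphi^TT(E)\varphi\le\tau\|\varphi\|^2 .
\end{equation}
As $E\uparrow E_b$, $w^TT(E)w\to+\infty$, while $w^TT(E)\varphi$ stays bounded.
\end{lemma}

\begin{proof}
Since $\varphi\perp w$, we have $|b_K^T\varphi|\le2\|w_K-w\|\,\|\varphi\|$.
Appendix~\ref{appA} shows that $\|w_K-w\|^2\le C(E_K-E_b)/(4s^2)$.
The integral in Eq.~(\ref{T}) therefore contributes at most $C\|\varphi\|^2/s^2$.
Adding $\|T_s\|\le1/(C-1)=(C+1)/s^2$ gives $\tau$.
Next, $b_0^Tw=2$, so the integral for $w^TT(E)w$ diverges at $K=0$.
Finally, $b_K^T\varphi$ is smooth and even in $K$ and vanishes at $K=0$. It is thus $O(K^2)$, which keeps the mixed term finite.
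\end{proof}

To enter the band, write $z=E_k$ with $0<\text{Im}\,k\le\sigma/2$ and $0<\sigma\le\sigma_0$.
The integrand in Eq.~(\ref{T}) is periodic, and $K=k$ is its only pole between the real axis and the line $\text{Im}\,K=\sigma$. Shifting the contour gives
\begin{equation}
T(z)=\frac{i\,b_kb_k^T}{v}+T_R(z),\qquad
T_R(z)=\int_{\text{Im}K=\sigma}\frac{dK}{2\pi}\frac{b_Kb_K^T}{E_K-z}+T_s(z),\qquad
v=\frac{dE_k}{dk}=-\frac{4\sin k}{E_k}.
\label{TR}
\end{equation}
Both $T_R$ and $b_k$ are analytic in $z$ near the part of the band that lies below $-4$, including the edge $E_b$.
Both are real for real $z$, because the integrand is even in $K$.
The Sherman--Morrison formula turns Eq.~(\ref{D}) into
\begin{equation}
D(z)=z-2\epsilon+2g^2\mathcal S+\frac{2ig^4\mathcal F^2}{v-ig^2\mathcal G},
\label{Dex}
\end{equation}
where
\begin{equation}
\mathcal S=e_x^TM^{-1}e_x,\quad \mathcal F=e_x^TM^{-1}b_k,\quad \mathcal G=b_k^TM^{-1}b_k,\quad M=h+\epsilon-z-g^2T_R(z).
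\end{equation}
Equation~(\ref{Dex}) is exact wherever $M$ is invertible.
The functions $\mathcal S$, $\mathcal F$, and $\mathcal G$ are analytic in $(z,\epsilon,g^2)$ there, and real for real arguments.

At $z=E_b$ and $\delta=g=0$, $M$ reduces to $L=h+2C$. This operator is bounded below by $\rho=2(C-1)$, and its inverse has the kernel $e^{-\alpha|r-r'|}/(2s)$.
The decay constant of this kernel equals that of $w$, which makes the following sums elementary (Appendix~\ref{appA}):
\begin{equation}
S=e_x^TL^{-1}e_x=\frac1{2s},\qquad
F=e_x^TL^{-1}w=\frac{(C+xs)e^{-\alpha x}}{2\sqrt{Cs^3}},\qquad
G=w^TL^{-1}w=\frac{1+2C^2}{4Cs^2}.
\label{SFG}
\end{equation}

\section{Stationary solution}
\label{sec3}

We denote the two lowest even bound states by $\Psi_0$ and $\Psi_1$, their energies by $E_0<E_1$, and their weights by $Z_j=|\langle ee|\Psi_j\rangle|^2$.
We set $\Omega=E_1-E_0$, and $Z_1=0$ if there is no second state.

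\subsection{Number of bound states}

Define
\begin{equation}
\eta=\frac{g^2\tau}{\rho}=\frac{g^2(2C+1)}{2s^2(C-1)},\qquad
\delta_*=2g^2\left(S-\frac{F^2}{G}\right)=\frac{4g^2}{u}\left[1-\frac{2(C+xs)^2e^{-2\alpha x}}{1+2C^2}\right].
\label{dstar}
\end{equation}
With growing $x$, $\delta_*$ increases from $4g^2/[u(1+2C^2)]$ to $4g^2/u$.

\begin{theorem}\label{th1}
Let $\eta<1$. For every $x\ge0$ there is a threshold $\delta_c>0$, with
\begin{equation}
\sqrt{\rho^2+2\rho\delta_*}-\rho\;\le\;\delta_c\;\le\;\frac{\delta_*}{1-\eta},
\label{bounds}
\end{equation}
such that the following holds for all $\delta>-2(1-\eta)\rho$.
The even spectrum of $\hat H$ below $E_b$ consists of exactly two eigenvalues if $\delta<\delta_c$, and of exactly one if $\delta\ge\delta_c$.
These eigenvalues are non-degenerate, and their weights $Z_j$ are positive.
\end{theorem}

\begin{proof}
For $E<E_b$, the operator $H_2-E$ is positive and invertible.
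The dimension $N(E)$ of the spectral subspace of $\hat H$ below $E$ therefore equals the index of the Schur complement
\begin{equation}
Q_E(y,\varphi)=(2\epsilon-E)y^2+2\sqrt2\,g\,y\,\varphi(x)+\varphi^T\left[h+\epsilon-E-g^2T(E)\right]\varphi .
\end{equation}
Here the index is the largest dimension of a subspace on which the form is negative definite, and real vectors suffice.

The form $Q_E$ decreases with $E$.
By Lemma~\ref{l1}, $T(E)$ increases on $w^\perp$ to a form $T_0$ with $0\le T_0\le\tau$.
On $\mathbb R\oplus w^\perp$, $Q_E$ thus decreases to
\begin{equation}
Q(y,\varphi)=\delta y^2+2\sqrt2\,g\,y\,\varphi(x)+\varphi^T\left[L+\delta/2-g^2T_0\right]\varphi .
\end{equation}
The last term is strictly positive in the stated range of $\delta$. Minimizing over $\varphi$ gives $y^2[\delta-2g^2\Phi(\delta)]$, where
\begin{equation}
\Phi(\delta)=\max_{\varphi\perp w}\left\{2\varphi(x)-\varphi^T\left[L+\delta/2-g^2T_0\right]\varphi\right\}.
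\end{equation}
The function $\Phi$ is continuous and decreasing. It is positive because $e_x$ is not parallel to $w$.
The equation $\delta=2g^2\Phi(\delta)$ therefore has a unique solution $\delta_c$, which is positive.
The index $m$ of $Q$ is one for $\delta<\delta_c$ and zero otherwise.

Since $Q_E\ge Q$ on a subspace of codimension one, $N(E)\le1+m$.
Conversely, $Q_E(0,w)\to-\infty$ as $E\uparrow E_b$, so $N(E)\ge1$ near the edge.
If $m=1$, choose $(y,\varphi)$ with $\varphi\perp w$ and $Q(y,\varphi)<0$.
By Lemma~\ref{l1}, its cross term with $(0,w)$ stays bounded.
Hence $Q_E$ is negative definite on the span of the two vectors for $E$ near $E_b$.
In both cases $N(E)=1+m$ near the edge, which is the claimed count.

For $\delta\ge0$, we have $(1-\eta)L\le L+\delta/2-g^2T_0\le(1+\delta/2\rho)L$ on $w^\perp$.
A Lagrange multiplier gives $\max_{\varphi\perp w}\{2\varphi(x)-\varphi^TL\varphi\}=S-F^2/G$.
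Thus $\delta_*/(1+\delta_c/2\rho)\le\delta_c\le\delta_*/(1-\eta)$, which is Eq.~(\ref{bounds}).

Last, let $\hat H'$ be $\hat H$ with the row and column of $|ee\rangle$ removed.
The same argument with $y=0$ shows that $\hat H'$ has exactly one eigenvalue $E_{\rm pol}$ below $E_b$.
The Perron--Frobenius theorem applies to $\hat H'$ as well, so this eigenvector has $\varphi(x)\ne0$.
An eigenvector of $\hat H$ with $y=0$ would be an eigenvector of $\hat H'$ with $\varphi(x)=0$.
Below $E_b$ this is impossible. Hence $Z_j>0$, and no eigenvalue is degenerate.
\end{proof}

The ground state of $\hat H'$ is the exact counterpart of the polaron of Refs.~\cite{TB1,TB2}. By interlacing,
\begin{equation}
E_0\le E_{\rm pol}\le E_1 .
\label{inter}
\end{equation}
For $\delta<\delta_c$, the long-time average of $P_{ee}(t)e^{i\Omega t}$ is the sum of the products of the weights of all pairs of eigenvalues separated by $\Omega$.
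It is at least $Z_0Z_1>0$, so the oscillation never dies out.

Equation~(\ref{bounds}) gives $\delta_c=\delta_*[1+O(g^2)]$ uniformly in $x$.
The condition $\eta<1$ does not require $|g|\ll J$, since for large $u$ it approaches $|g|<u/4$.
For $u=1$ and $g=1/50$ we have $\eta\approx0.32$, and Eq.~(\ref{bounds}) gives the following intervals.
\begin{center}
\begin{tabular}{c|cccc}
$x$&0&2&5&10\\ \hline
$10^3\delta_c$&$[0.50,0.76]$&$[0.70,1.04]$&$[1.14,1.69]$&$[1.49,2.22]$
\end{tabular}
\end{center}
This settles the count for all nine combinations of $\delta$ and $x$ whose dynamics is displayed in Ref.~\cite{TB1}.
There is one bound state for $\delta=0.0431$, and there are two for $\delta=0.0001$.
For $\delta=0.0011$, there is one if $x\le2$ and there are two if $x\ge5$, consistent with the numerical crossover near $x=5$~\cite{TB2}.
For $x=0$, Ref.~\cite{TB1} reports that the second state joins the continuum once $\delta$ is positive. In fact it survives at least up to $\delta=5\times10^{-4}$.

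\subsection{Distant emitters at arbitrary coupling}

A single emitter has exactly one single-excitation bound state below the photon band. Its energy $\tilde\epsilon$ and its emitter weight $Z_s$ are given by
\begin{equation}
\tilde\epsilon=-2\cosh\beta,\qquad \epsilon=\tilde\epsilon+\frac{g^2}{2\sinh\beta},\qquad
Z_s=\left[1+\frac{g^2\cosh\beta}{4\sinh^3\beta}\right]^{-1},\qquad\beta>0 .
\end{equation}
Let $\chi$ be the normalized product of two such states, one on each emitter, each cut off at distance $x/3$.
This is the dressed version of $|ee\rangle$.

\begin{theorem}\label{th2}
Let $u>0$ and $g\ne0$ be arbitrary. For all large $x$ there is an emitter frequency $\epsilon(x)$ at which $\hat H$ has two lowest even eigenvalues $E_0<E_1<E_b$ such that, as $x\to\infty$,
\begin{equation}
\sup_t\left|\,|\langle\chi|e^{-i\hat Ht}|\chi\rangle|^2-\cos^2(\Omega t/2)\right|\to0,\qquad
Z_j=\tfrac12Z_s^2+o(1),\qquad \Omega\to0 .
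\end{equation}
\end{theorem}

\begin{proof}
Let $\hat H^{(1)}$ describe one emitter with two excitations. Let $E_p$ and $E_p'$ be its first two min-max values, which are continuous in $\epsilon$.
The trial vector $w$ shows, as in Theorem~\ref{th1}, that $E_p<E_b$ for all $\epsilon$.

Consider $d(\epsilon)=E_p-2\tilde\epsilon$.
It is negative at the frequency where $2\tilde\epsilon=E_b$.
It is positive for $\epsilon\to-\infty$, because $E_p\ge\min(\epsilon-2,E_b)-\sqrt2|g|$ and $\tilde\epsilon<\epsilon$.
At a zero of $d$, we have $E_p=2\tilde\epsilon<\min(E_b,\tilde\epsilon-2)$.
By Appendix~\ref{appB}, $E_p$ is then an isolated eigenvalue, and it is non-degenerate by the Perron--Frobenius theorem.
The zeros of $d$ form a compact set.
For small $d_0>0$, we can therefore choose a compact interval $I$ on which $d$ runs from $d_0$ to $-d_0$ and on which
\begin{equation}
\max(E_p,2\tilde\epsilon)<E^\sharp:=\min(E_p',\tilde\epsilon-2,E_b).
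\end{equation}
All estimates below are uniform on $I$.

Appendix~\ref{appB} shows that the even spectral subspace of $\hat H$ below $E^\sharp-O(x^{-2})$ has dimension at most two.
Let $\xi$ be the normalized even combination of the ground states of $\hat H^{(1)}$ on the two emitters, again cut off at distance $x/3$.
The states $\chi$ and $\xi$ are orthogonal, and
\begin{equation}
\|(\hat H-2\tilde\epsilon)\chi\|\to0,\qquad\|(\hat H-E_p)\xi\|\to0 .
\end{equation}
Hence the subspace has dimension exactly two, and it is spanned by $\chi$ and $\xi$ up to errors $o(1)$.
In this basis, $\hat H=\text{diag}(2\tilde\epsilon,E_p)+o(1)$.

It follows that $|\langle\chi|\Psi_0\rangle|^2$ tends to one at one end of $I$ and to zero at the other.
The ground state is isolated and non-degenerate, so this overlap is continuous in $\epsilon$.
We choose $\epsilon(x)\in I$ such that it equals $1/2$.
Then $|\langle\chi|\Psi_1\rangle|^2=1/2-o(1)$, which gives the first claim.
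Equal mixing forces $d\to0$ and hence $\Omega\to0$.
Finally, $|\langle ee|\chi\rangle|=Z_s+o(1)$ and $\langle ee|\xi\rangle=0$, which gives $Z_j$.
\end{proof}

For the bare initial state $|ee\rangle$, these two levels thus produce an undamped oscillation of peak-to-peak amplitude $4Z_0Z_1=Z_s^4+o(1)$.

\section{Dynamics}
\label{sec4}

\subsection{Exponential decay and bound states in the continuum}

The doublon band lies below the two-photon scattering continuum for $0\le k<k_{\max}$, where $k_{\max}=2\arcsin(u/4)$ for $u<4$ and $k_{\max}=\pi$ for $u\ge4$.
In this range we define $\beta(k)>0$ by $E_k=-4\cosh\beta$, and
\begin{equation}
f_x(k)=e^{-\beta x}\left[\coth\beta\,\cos\frac{kx}2+\cot\frac k2\,\sin\frac{kx}2\right].
\label{fx}
\end{equation}
This function is a positive multiple of $\sin\Theta(k)$, with $\Theta=kx/2+\arctan[\coth\beta\tan(k/2)]$.
Since $\beta$ decreases with $k$, the phase $\Theta$ has positive derivative and runs from $0$ to $(k_{\max}x+\pi)/2$.
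Thus $f_x$ has exactly
\begin{equation}
N_x=\left\lceil\frac{k_{\max}x}{2\pi}-\frac12\right\rceil
\end{equation}
zeros in $(0,k_{\max})$, all of them simple. For $u\ge4$, $N_x=\lfloor x/2\rfloor$.

\begin{theorem}\label{th3}
Fix $u$, $x$, and $k_1\in(0,k_{\max})$ with $f_x(k_1)\neq0$. Let $g$ be small enough, and consider all $0<k\le k_1$ for which $\vartheta=g^2k^{-3/2}$ is below a small constant.
There is a detuning $\delta(k)=E_k-E_b+O(g^2)$, continuous in $k$, at which
\begin{equation}
\sup_{t\ge0}\left|c_{ee}(t)-e^{-iE_kt-\Gamma t}\right|=O(\vartheta),\qquad
\Gamma=\frac{8g^4}{u\sin k}\left[f_x(k)+O(\vartheta)\right]^2 .
\label{Gamma}
\end{equation}
The rate $\Gamma$ vanishes at exactly one $k$ within $O(g^2)$ of each zero of $f_x$ in $(0,k_1)$, and nowhere else.
At these points, $\hat H$ has a normalizable eigenstate with energy $E_k$ inside the doublon band, and its weight on $|ee\rangle$ is $1-O(g^2)$.
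\end{theorem}

\begin{proof}
For $z$ near $E_k$ and $\epsilon$ near $E_k/2$, the operator $h+\epsilon-z$ is close to $h+2\cosh\beta$, which is strictly positive.
Hence $M$ is invertible, and $\mathcal S$, $\mathcal F$, $\mathcal G$ and their derivatives are bounded.
On the band, Eq.~(\ref{Dex}) reads
\begin{equation}
\text{Re}\,D=E-2\epsilon+2g^2\mathcal S-\frac{2g^6\mathcal F^2\mathcal G}{v^2+g^4\mathcal G^2},\qquad
\text{Im}\,D=\frac{2g^4\mathcal F^2v}{v^2+g^4\mathcal G^2},
\label{ReIm}
\end{equation}
where $v$ is bounded above and below by multiples of $k$.
We have $\partial_\epsilon\text{Re}\,D=-2+O(g^2)$.
The condition $\text{Re}\,D(E_k)=0$ therefore defines $\epsilon(k)=E_k/2+O(g^2)$, and with it $\delta(k)$.

Let $\mathcal F_*$ and $\Gamma$ be the values of $\mathcal F$ and $\text{Im}\,D$ at this point.
Appendix~\ref{appA} evaluates $\mathcal F$ at $g=0$, so that
\begin{equation}
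\mathcal F_*=\frac4u\,\phi_k(0)f_x(k)+O(g^2),\qquad \phi_k(0)^2=\frac{u}{|E_k|}.
\label{Fstar}
\end{equation}
Inserting this into Eq.~(\ref{ReIm}) gives the stated $\Gamma$.
Away from $k=0$, Eq.~(\ref{Fstar}) can be differentiated with respect to $k$, and near $k=0$ the function $f_x$ is bounded away from zero.
The zeros of $f_x$ are simple and $\mathcal F_*$ is real.
The implicit function theorem therefore gives exactly one zero of $\mathcal F_*$ near each of them, and there are no others.

If $\mathcal F_*=0$, then $D$ is analytic near $E_k$, with $D(E_k)=0$ and $D'(E_k)=1+O(g^2)$.
By Eq.~(\ref{D}), $\mu$ has an atom of weight $1/D'(E_k)$ at $E_k$.
This proves the existence of the eigenstate, and it implies Eq.~(\ref{Gamma}) with $\Gamma=0$.

If $\mathcal F_*\ne0$, consider the window $|E-E_k|\le\Gamma/\vartheta$. Its width is $O(\vartheta k^2\mathcal F_*^2)$.
Across it, $v$ and $\mathcal F$ change by relative amounts $O(\vartheta)$.
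Moreover, $\partial_E\text{Re}\,D=1+O(g^2+g^6/k^4)=1+O(\vartheta)$.
In the window, $\mu$ thus has the density
\begin{equation}
\frac{\text{Im}\,D}{\pi|D|^2}=\frac{\Gamma/\pi}{(E-E_k)^2+\Gamma^2}\,[1+O(\vartheta)].
\end{equation}
The Lorentzian has mass $1-O(\vartheta)$ in the window, and $\mu$ has total mass one.
The two measures therefore differ by $O(\vartheta)$ in total variation.
Their Fourier transforms differ by at most this amount at all times.
\end{proof}

To leading order, $2\Gamma$ is the golden-rule rate of Ref.~\cite{WJKR}, now in closed form.
The theorem shows that its zeros are shifted, but not lifted, by all higher orders in $g$.
As for other bound states in the continuum obtained by parameter tuning~\cite{Hsu}, the reason is that only one channel is open, so that a single real amplitude has to vanish.

Equation~(\ref{Fsum}) identifies the interference involved.
The product of the two evanescent photon clouds is constant between the emitters, so the pair acts as an extended source of doublons.
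For $u\ge4$, a separation of two sites suffices.
For $u=1$, the first zero appears at $x=7$. For $u=1$ and $x=10$, it lies at $k\approx0.425$, corresponding to $\delta\approx0.087$ for $g\to0$.

\subsection{Near the bottom of the band: Rabi contrast}

Theorem~\ref{th3} ceases to apply at $k\sim|g|^{4/3}$. Closer to the edge, two wave numbers $p$ and $q$ compete:
\begin{equation}
p=\frac{2g^2G}{\nu},\qquad q^3=\frac{4g^4F^2}{\nu^2},\qquad
\lambda=\frac{q^3}{p^3}=\frac{4Cs^3(C+xs)^2e^{-2\alpha x}}{g^2(1+2C^2)^3}.
\label{pq}
\end{equation}
Let $\Delta=\delta-2g^2\mathcal S(E_b)$ be the Stark-shifted detuning. It is real and continuous in $\delta$, and equals $\delta-4g^2/u$ to leading order.
Let $\kappa_0,\kappa_1,\kappa_2$ be the roots of
\begin{equation}
\Pi(\kappa)=(\kappa^2+\Delta/\nu)(\kappa-p)-q^3,\qquad\text{and let}\qquad
R_j=\frac{2\kappa_j(\kappa_j-p)}{\Pi'(\kappa_j)} .
\end{equation}
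There is always a root $\kappa_0>p$. A second positive root $\kappa_1<p$ exists exactly if $\Delta<-\nu q^3/p$.
Set $\bar Z_j=R_j$ for positive roots and $\bar Z_j=0$ otherwise, and define
\begin{equation}
\bar c(t)=\sum_{j=0}^2e^{i\nu\kappa_j^2t}\left[\tfrac12R_j\,\text{erfc}\!\left(-\kappa_j\sqrt{i\nu t}\right)-\bar Z_j\right],
\label{cbar}
\end{equation}
with multiple roots treated by continuity.
When two positive roots exist, write $\kappa_0=p(1+a)$ and $\kappa_1=p(1-b)$.
The roots sum to $p$, and $\Pi(p)=-q^3$ becomes $ab(2+a-b)=\lambda$.
The largest value of $4\bar Z_0\bar Z_1$ over $\Delta$ is therefore
\begin{equation}
\mathcal A(\lambda)=\max_{\substack{a>0,\ 0<b<1\\ ab(2+a-b)=\lambda}}\ \frac{16ab(1+a)(1-b)}{(a+b)^2(2+2a-b)(2+a-2b)} .
\label{Alam}
\end{equation}

\begin{theorem}\label{th4}
Fix $u$ and constants $\lambda_0,\Lambda>0$. The following statements hold as $g\to0$, uniformly over all $x$ with $\lambda\ge\lambda_0$.

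(a) For $|\Delta|\le\Lambda\nu q^2$, we have $Z_j=\bar Z_j+o(1)$ and
\begin{equation}
\sup_{t\ge0}\Big|c_{ee}(t)-\sum_{j=0,1}Z_je^{-iE_jt}-e^{-iE_bt}\bar c(t)\Big|\to0 .
\end{equation}
Also $E_j=E_b-\nu\kappa_j^2+o(q^2)$ for each positive root with $\kappa_j/q$ bounded away from zero.

(b) The supremum of the contrast $4Z_0Z_1$ over $|\delta|\le|g|^{3/2}$ equals $\mathcal A(\lambda)+o(1)$, and it is $O(1/\lambda)$.
\end{theorem}

The range of $\delta$ in (b) is much wider than the Stark shift and $\delta_c$, which are both $O(g^2)$.

\begin{proof}
The condition $\lambda\ge\lambda_0$ implies that $F/|g|$ is bounded away from zero and that $\ell:=1+x=O(\ln1/|g|)$.
Put $z=E_b-\nu\kappa^2$ with $\text{Re}\,\kappa\ge0$, and let $|\kappa|=O(q)$ and $|\delta|\le|g|^{3/2}$.

Choose $\sigma=\sigma_0/\ell$ in Eq.~(\ref{TR}).
On the contour, $\|b_K\|=O(1)$ and $|E_K-z|^{-1}=O(|K|^{-2})$.
Hence $\|T_R\|=O(\ell)$ and $\|\partial_zT_R\|=O(\ell^3)$.
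In addition, $b_k=2w+O(\ell^2|\kappa|^2)$ and $v=2i\nu\kappa[1+O(|\kappa|^2)]$.
It follows that $\mathcal F=2F+o(g)$, $\mathcal G=4G+o(1)$, and $\mathcal S(z)=\mathcal S(E_b)+O(|\kappa|^2)$.
Equation~(\ref{Dex}) becomes
\begin{equation}
D=-\nu\kappa^2[1+o(1)]-\Delta+\frac{\nu q^3[1+o(1)]}{\kappa[1+o(1)]-p[1+o(1)]}.
\label{Dedge}
\end{equation}
The denominator is real for $\kappa>0$ and changes sign near $\kappa=p$.
At its zero, $h+\epsilon-z-g^2T(z)$ has a kernel. Therefore $E_{\rm pol}=E_b-\nu p^2[1+o(1)]$.

(a) By compactness, it suffices to consider sequences along which $p/q\to\hat p\ge0$ and $\Delta/(\nu q^2)\to\hat\Delta$.
With $\kappa=q\zeta$, Eq.~(\ref{Dedge}) gives
\begin{equation}
\frac{D}{\nu q^2}\to\hat D=-\zeta^2-\hat\Delta+\frac1{\zeta-\hat p},
\end{equation}
locally uniformly on $\text{Re}\,\zeta\ge0$, $\zeta\ne\hat p$.
As a function of the scaled energy $-\zeta^2$, $\hat D$ maps the upper half plane into itself and is asymptotic to the identity.
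Thus $1/\hat D$ defines a probability measure $\hat\mu$ as in Eq.~(\ref{D}).
This measure has a continuous density at positive energies and atoms at the positive zeros $\zeta$ of $\hat D$.
It has no atom at zero energy, since $\hat D$ vanishes there at most linearly in $\zeta$.

The positive zeros of $\hat D$ are simple.
By Hurwitz's theorem, each of them is approached by one zero of $D$, and the residues of $1/D$ converge.
Equation~(\ref{inter}) identifies the zero with $\zeta>\hat p$ as $E_0$.
At positive scaled energies, the densities converge pointwise.
Since $\mu$ and $\hat\mu$ both have mass one, Scheff\'e's lemma shows that the rest of the rescaled measure $\mu$ converges in total variation to the continuous part of $\hat\mu$.
In particular, a bound state without a partner in $\hat\mu$ has weight $o(1)$.

The same argument applies to the measure defined by Eq.~(\ref{Dedge}) with all $o(1)$ terms deleted. For that measure,
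\begin{equation}
\frac1D=-\frac{\kappa-p}{\nu\,\Pi(\kappa)}=-\frac1\nu\sum_j\frac{\kappa_j-p}{\Pi'(\kappa_j)}\,\frac1{\kappa-\kappa_j}.
\end{equation}
The inverse Laplace transform of $(\sqrt\omega-\gamma)^{-1}$, as a function of $\omega$, is $(\pi t)^{-1/2}+\gamma e^{\gamma^2t}\text{erfc}(-\gamma\sqrt t)$.
The terms $(\pi t)^{-1/2}$ cancel in the sum over $j$.
The atoms have weights $\bar Z_j$, and subtracting them leaves Eq.~(\ref{cbar}).
Convergence in total variation makes the comparison uniform in time.

(b) Take $z_*=E_b+i\nu p^2$, that is, $\kappa=pe^{-i\pi/4}$.
By Eq.~(\ref{inter}), $E_b-E_1\le\nu p^2[1+o(1)]$.
Keeping only the atom at $E_1$ in $-\text{Im}[1/D(z_*)]$ gives
\begin{equation}
Z_1\le\frac{3\nu p^2}{|D(z_*)|}.
\end{equation}
By Eq.~(\ref{Dedge}), $\text{Im}\,D(z_*)/(\nu p^2)$ is at least a constant multiple of $\lambda$, so $Z_1=O(1/\lambda)$.
This proves the last claim, and it settles the case $\lambda\to\infty$, in which $\mathcal A\to0$.
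If $\lambda$ stays bounded, then $|D(z_*)|\ge|\Delta|-O(p^2)$, so $Z_1\to0$ whenever $|\Delta|/p^2\to\infty$.
The remaining detunings are covered by (a), and maximizing over them gives $\mathcal A(\lambda)$.
\end{proof}

For $\lambda<2$, the choice $a=b$ in Eq.~(\ref{Alam}) gives $\mathcal A\ge(8-4\lambda)/(8-\lambda)$. Hence $\mathcal A\to1$ as $\lambda\to0$.
For large $\lambda$, we have $a^2b\simeq\lambda$ and $4\bar Z_0\bar Z_1\simeq8b^2(1-b)/\lambda$, so $\mathcal A\simeq32/(27\lambda)$.

At fixed $x$, $\lambda\propto g^{-2}$, and the contrast is $O(g^2)$.
Reducing the detuning along with the coupling therefore does not preserve the Rabi oscillations.
In this limit $p/q\to0$, and Eq.~(\ref{cbar}) reduces to the known band-edge law of a single level~\cite{JQ,KKS}, with fractional population $\bar Z_0^2=4/9$ at $\Delta=0$.
A contrast of order one requires $\lambda=O(1)$. By Eq.~(\ref{pq}), this sets in at
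\begin{equation}
\alpha x=\ln\frac1{|g|}+\ln\ln\frac1{|g|}+O(1).
\end{equation}
In this crossover region, the optimal Rabi frequency is $\Omega\simeq\nu(\kappa_0^2-\kappa_1^2)\propto g^4$.

As a comparison, take $u=1$, $g=1/50$, and $\delta=0.0011$, and use $\Delta=\delta-4g^2/u$.
For $x=10$, the cubic gives $\lambda\approx0.47$, $\bar Z_0\approx0.82$, and $\bar Z_1\approx0.15$. The diagonalization of Ref.~\cite{TB1} found $0.846$ and $0.120$.
For $x=0$, it gives $\bar Z_0\approx0.67$, compared with $0.655$ in that work.

\section{Conclusion}
\label{sec5}

Exponential decay, fractional populations, and Rabi oscillations have been derived from the full Hamiltonian.
The second bound state, which causes persistent oscillations, appears at a sharp and strictly positive threshold.
A large contrast additionally requires distant emitters, and it can be reached at every coupling strength.
Inside the doublon band, the decay is switched off exactly at a discrete set of detunings.

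The results have the following limits.
They concern the lossless, excitation-conserving Hamiltonian~(\ref{H}).
Theorems~\ref{th3} and \ref{th4} are asymptotic in $g$, and their constants have not been estimated. Theorem~\ref{th3} is not uniform in $x$.
Theorem~\ref{th2} does not say how fast $\Omega$ decreases with $x$.
The number of bound states for $\eta\ge1$, and the fate of the embedded states at strong coupling, remain open.

\appendix
\section{Lattice sums}
\label{appA}

\emph{Overlap of $w$ and $w_K$.}
Let $c_K=\cos(K/2)$ and $C_K=|E_K|/4=(s^2+c_K^2)^{1/2}$, so that $\sinh\alpha_K=s/c_K$ and $\cosh\alpha_K=C_K/c_K$.
Using $\sum_re^{-\gamma|r|}\cos\theta r=\sinh\gamma/(\cosh\gamma-\cos\theta)$ with $\gamma=\alpha+\alpha_K$ and $\theta=K/2$, we find
\begin{equation}
w^Tw_K=\frac{s^2(C+C_K)}{\sqrt{CC_K}\,(CC_K+s^2-c_K^2)}
=\frac{C+C_K}{2\sqrt{CC_K}}\left[1+\frac{C_K(C-C_K)}{2s^2}\right]^{-1}
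\ge1-\frac{C_K(C-C_K)}{2s^2}.
\end{equation}
Both vectors are normalized, and $E_K-E_b=4(C-C_K)$. Hence $\|w_K-w\|^2\le C(E_K-E_b)/(4s^2)$.

\emph{Equation~(\ref{SFG}).}
We have $w(r)=\sqrt{s/C}\,e^{-\alpha|r|}$ and $\sum_re^{-\alpha|r|-\alpha|x-r|}=(|x|+\coth\alpha)e^{-\alpha|x|}$, which gives $F$.
Multiplying by $w(x)$ and summing over all integers $x$ gives $G$, because $\sum_re^{-2\alpha|r|}=C/s$ and $\sum_r|r|e^{-2\alpha|r|}=1/(2s^2)$.

\emph{Equation~(\ref{Fstar}).}
For $g=0$ and $z=2\epsilon=E_k$, the operator $M^{-1}$ has the kernel $Y(r-r')$, where $Y(r)=e^{-\beta|r|}/(2\sinh\beta)$.
Thus $\mathcal F$ is the convolution of $2Y(r)\cos(kr/2)$ with $\phi_k$, evaluated at $x$. The Fourier transforms are
\begin{equation}
\hat Y(\theta)=\frac1{2\cosh\beta-2\cos\theta},\qquad
\hat\phi_k(\theta)=\frac{u\,\phi_k(0)}{|E_k|-4c_k\cos\theta}.
\end{equation}
Since $|E_k|=4\cosh\beta$,
\begin{equation}
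\hat Y(\theta+k/2)+\hat Y(\theta-k/2)=(|E_k|-4c_k\cos\theta)\,\hat Y(\theta+k/2)\,\hat Y(\theta-k/2).
\end{equation}
The denominator of $\hat\phi_k$ cancels, and
\begin{equation}
\mathcal F=u\,\phi_k(0)\sum_rY(r)Y(x-r)\cos[k(r-x/2)].
\label{Fsum}
\end{equation}
Splitting the sum into the interval $0\le r\le x$ and two geometric tails gives
\begin{equation}
\frac{e^{-\beta x}}{4\sinh^2\beta}\left\{\frac{\sin[k(x+1)/2]}{\sin(k/2)}+2\sum_{j\ge1}e^{-2\beta j}\cos[k(j+x/2)]\right\}
=\frac{f_x(k)}{2(\cosh2\beta-\cos k)} .
\end{equation}
With $\cosh2\beta-\cos k=u^2/8$, we obtain $\mathcal F=4\phi_k(0)f_x(k)/u$.

\section{Localization estimates}
\label{appB}

Label a basis state by the positions of its two excitations, assigning an excited emitter to its cavity.
Let $J_i$ be real functions of this label with $\sum_iJ_i^2=1$, each changing by $O(1/\ell)$ in one hop.
The matrix elements of $\hat H-\sum_iJ_i\hat HJ_i$ are $\frac12H_{mn}\sum_i[J_i(m)-J_i(n)]^2$.
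Each row has a bounded number of entries, so that in operator norm~\cite{CFKS}
\begin{equation}
\hat H=\sum_iJ_i\hat HJ_i+O(\ell^{-2}).
\label{IMS}
\end{equation}

\emph{One emitter.}
Use three overlapping regions.
In the first, both excitations are farther than $\ell$ from the emitter, and the energy is at least $E_b$.
In the second, one is within $2\ell$ and the other is beyond $3\ell$, and the energy is at least $\tilde\epsilon-2$.
In the third, both are within $4\ell$, and there are only finitely many states.
Letting $\ell\to\infty$ in Eq.~(\ref{IMS}) shows that the spectrum of $\hat H^{(1)}$ below $\min(E_b,\tilde\epsilon-2)$ is discrete.

\emph{Two emitters.}
Let $J_1$ be supported where no excitation is within $x/6$ of emitter 2, and let $J_2$ be its mirror image.
Let $J_3$ be supported where one excitation is within $x/3$ of each emitter.
These regions cover all configurations with overlaps proportional to $x$, so Eq.~(\ref{IMS}) holds with $\ell\propto x$.

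In regions 1 and 2, the quadratic form of $\hat H$ is that of $\hat H^{(1)}$. It is at least $E_p'$ on states orthogonal to the ground state of $\hat H^{(1)}$.
In region 3, it is that of two independent emitters with one excitation each. It is at least $\tilde\epsilon-2$ on states orthogonal to the product of the two bound states.
Consequently, $\langle\psi|\hat H|\psi\rangle\ge[E^\sharp-O(x^{-2})]\|\psi\|^2$ whenever each $J_i\psi$ is orthogonal to the corresponding ground state.
For even $\psi$, the conditions for $i=1$ and $i=2$ coincide.
Only two linear conditions remain, so the even spectral subspace below $E^\sharp-O(x^{-2})$ has dimension at most two.

\begin{thebibliography}{99}
\bibitem{WJKR} Z. Wang, T. Jaako, P. Kirton, and P. Rabl, Phys. Rev. Lett. \textbf{124}, 213601 (2020).
\bibitem{TB1} J. Talukdar and D. Blume, \emph{Two emitters coupled to a bath with Kerr-like non-linearity: Exponential decay, fractional populations, and Rabi oscillations}, arXiv:2207.10203.
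\bibitem{TB2} J. Talukdar and D. Blume, \emph{Undamped Rabi oscillations due to polaron-emitter hybrid states in non-linear photonic wave guide coupled to emitters}, arXiv:2207.10207.
\bibitem{WLLMN} X. Wang, J.-Q. Li, T. Liu, A. Miranowicz, and F. Nori, arXiv:2401.02714.
\bibitem{RKC} W. Rieck, A. F. Kockum, and G. Chen, arXiv:2511.18212.
\bibitem{Zhang} X. Zhang, X. Guo, Y. Zhang, X. Wang, H. Xing, and Z. Wang, arXiv:2512.01339.
\bibitem{MLR} A. P. Misselwitz, J. Luneau, and P. Rabl, arXiv:2603.09523.
\bibitem{LS} A. Lanuza and D. Schneble, arXiv:2403.13871.
\bibitem{LY} T. Levy-Yeyati, A. Lanuza, T. Ramos, and A. Gonz\'alez-Tudela, arXiv:2612.17602.
\bibitem{JN} A. Jensen and G. Nenciu, Commun. Math. Phys. \textbf{261}, 693 (2006).
\bibitem{DJN} V. Dinu, A. Jensen, and G. Nenciu, J. Math. Phys. \textbf{50}, 013516 (2009).
\bibitem{Simon} B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).
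\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV} (Academic Press, New York, 1978), Sec.~XIII.12.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987), Chap.~3.
\bibitem{VP} M. Valiente and D. Petrosyan, J. Phys. B \textbf{41}, 161002 (2008).
\bibitem{Hsu} C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos, and M. Solja\v{c}i\'c, Nat. Rev. Mater. \textbf{1}, 16048 (2016).
\bibitem{JQ} S. John and T. Quang, Phys. Rev. A \textbf{50}, 1764 (1994).
\bibitem{KKS} A. G. Kofman, G. Kurizki, and B. Sherman, J. Mod. Opt. \textbf{41}, 353 (1994).
\end{thebibliography}
\end{document}
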